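\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gb}{\bar G}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\bf Diminishing returns in many-server systems with impatient customers and admission control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Service systems are often staffed by adding servers until the next one no longer pays for itself. This is justified when each server is worth less than the one before. The property is classical for the Erlang B and C models, but for customers who abandon the queue it has been known only under restrictive Markovian assumptions. We prove it for the $M/M/s+G$ queue with an arbitrary patience distribution, combined with any admission policy that becomes stricter as the queue grows. The rate of lost customers is convex in the number of servers, in the service rate, and in the arrival rate. The same approach shows that the $M/M/s+G$ loss probability is completely monotone in the size of the system, and that the exact Erlang B and C staffing levels are concave in the offered load.

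\vspace{1.5mm}
\noindent{\bf Keywords}: Many-server systems, abandonment, Erlang A model, general patience, admission control, convexity, marginal allocation, economies of scale

\vspace{1.5mm}
\noindent{\bf AMS Subject Classification}: 60K25, 90B22, 26A51.
\end{abstract}

\section{Introduction}

The number of servers in a service system is chosen by weighing their cost against the cost of poor service. For large systems, asymptotic theory gives simple answers, such as the square-root rule $s=\lambda+\beta\sqrt\lambda$ for the number of servers $s$ at offered load $\lambda$; see \cite{bmr,gmr,zm}. For a system of given size one has to work with exact formulas, and then their shape matters. If the loss rate is convex in $s$, a locally optimal staffing level is globally optimal, and servers can be distributed over several stations one at a time \cite{fox}.

In this paper we establish this convexity for the $M/M/s+G$ queue, the standard model of a call center. Its waiting customers abandon when a generally distributed patience time runs out. We also allow the probability of joining the queue to depend on its length, which covers balking and finite waiting rooms.\\

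\noindent{\bf Diminishing returns.}
Without abandonment the subject is well understood. Messerli \cite{mes} proved that the Erlang B formula is convex in $s$, and Jagers and van Doorn \cite{jvd} extended this to real $s$. Dyer and Proll \cite{dp} proved convexity of the mean delay in the $M/M/s$ queue, and Weber \cite{web} did so for the $G/GI/s$ queue. Convexity in the arrival and service rates was studied by Harel \cite{har90} and Krishnan \cite{kri}, and second-order properties for finite waiting rooms in \cite{ccps,pac}.

With abandonment, the strongest results we know of are due to Armony, Plambeck and Seshadri \cite{aps}, who couple the sample paths of birth-and-death processes. When customers abandon only while waiting, their convexity theorem covers exponential patience (the Erlang A model) with an abandonment rate that does not exceed the service rate. To our knowledge, the question has remained open for faster abandonment and for general patience distributions. The latter are what one finds in data \cite{brown}, and for them the number of customers is no longer a Markov process. Nor can the answer be taken for granted: Koole and Pot \cite{kp} give a call center model in which the profit is not concave in the number of agents.

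Theorem \ref{main} settles the question. It holds for every patience distribution, and whether capacity is measured by the number of servers or by their speed.\\

\noindent{\bf Economies of scale.}
A related question is what happens when capacity and demand grow together. Smith and Whitt \cite{sw} showed that the Erlang B formula decreases when $s$ and $\lambda$ are multiplied by a common factor $t$. Harel \cite{har11} proved that the Erlang B and C formulas are convex in $t$. We show that the derivatives of all orders alternate in sign, and that this remains true for the $M/M/s+G$ loss probability.

The square-root rule also suggests that the number of servers needed to meet a service target is concave in $\lambda$. We prove this for the exact Erlang B and C staffing levels. We know of no earlier proof, even for the Erlang B model.\\

\noindent{\bf The Erlang B decomposition.}
Our starting point is the analysis of admission control by Janssen and van Leeuwaarden \cite{jvl}. They express the rejection probability through the Erlang B formula and a single function $F$ that carries all information on what happens once the servers are occupied. They also exploit that rejected traffic and unused capacity differ by a linear function, and obtain monotonicity by passing from the one to the other \cite[Section 6 and Appendix A]{jvl}. Abandonment and convexity in $s$ are not considered there.

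We take this idea to second order. Loss rate and unused capacity have the same second derivatives, and we show that at any parameter value at least one of the two is an integral of a nonnegative function. To see this, we write the Erlang B part and the part $F$ as integrals over the two halves of one log-concave density. The two integrals are known \cite{jvd,bh,bb,mov} and appear side by side in \cite{zm}. Our sign-change arguments are in the tradition of Karlin and Novikoff \cite{kn}.\\

\noindent{\bf Overview of the paper.}
The contributions are these.
\begin{itemize}
\item[(i)] The loss rate is convex in each of the three system parameters (Theorem \ref{main}). The mean queue length is convex in $s$ at all loads precisely when the patience hazard rate is nonincreasing (Theorem \ref{queue}).
\item[(ii)] In the $M/M/s+G$ queue, the optimal staffing level is nondecreasing in the load (Theorem \ref{mixed}). Convexity in $s$ persists when lost customers return according to Cohen's equation (Theorem \ref{retrial}).
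\item[(iii)] The $M/M/s+G$ loss probability is completely monotone in the system size (Theorem \ref{cm}), and the Erlang B and C staffing levels are strictly concave in the load (Theorem \ref{concave}).
\end{itemize}

Section \ref{sec:model} introduces the model. Sections \ref{sec:dim1}--\ref{sec:scale} state and discuss the results, and Sections \ref{sec:p1}--\ref{sec:p3} contain the main proofs. The appendix collects the remaining ones.

\section{Model description}\label{sec:model}

Customers arrive at $s$ servers as a Poisson process of rate $\lambda$. They are served in order of arrival, with exponential service times of rate $\mu$. A customer who finds all servers busy and $n$ customers waiting joins the queue with probability $p_n$, and is otherwise lost. Our only condition on the admission policy is
\begin{equation}\label{condA}
1\ge p_0\ge p_1\ge p_2\ge\cdots\ge0 .
\end{equation}
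A waiting customer is lost if service has not begun when his or her patience time expires. Patience times are independent, with an arbitrary distribution $G$ on $[0,\infty]$. Put $\Gb=1-G$, $q_0=1$, $q_n=p_0\cdots p_{n-1}$, and
\begin{equation}
H(x)=\int_0^x\Gb(y)\,dy\quad(x\ge0),\qquad \Psi(y)=\sum_{n=0}^\infty q_n\frac{y^n}{n!}.
\end{equation}
With $p_\infty=\lim p_n$ and $\Gb(\infty)=\lim_{x\to\infty}\Gb(x)$, we work in the stability region
\begin{equation}\label{stab}
s\mu>\lambda\,p_\infty\Gb(\infty).
\end{equation}
This is no restriction when patience times are finite. The $M/M/s+G$ queue is the case $p_n\equiv1$. A constant policy $p_n\equiv p$ reduces to that case on replacing $\Gb$ by $p\Gb$.

The stationary distribution $(\pi_k)$ of the number of customers was found by Movaghar \cite{mov} and by Brandt and Brandt \cite{bb}; see also \cite{bh}. It satisfies $k\mu\pi_k=\lambda\pi_{k-1}$ for $1\le k\le s$, and
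\begin{equation}\label{pi}
\pi_{s+n}=\pi_s\,q_n\,\frac{s\mu}{n!}\int_0^\infty(\lambda H(x))^ne^{-s\mu x}\,dx,\qquad n\ge0 .
\end{equation}
Hence $\pi_s^{-1}=B^{-1}+F$, where $B$ is the Erlang B formula and
\begin{equation}\label{BF}
B^{-1}=\frac\lambda\mu\int_0^\infty(1+t)^se^{-\lambda t/\mu}\,dt,\qquad
1+F=s\mu\int_0^\infty\Psi(\lambda H(x))\,e^{-s\mu x}\,dx .
\end{equation}
Services are completed at rate $\mu\sum_k\min(k,s)\pi_k=\pi_s(\lambda(B^{-1}-1)+s\mu F)$. The \emph{loss rate} $L$, which counts both rejection and abandonment, and the \emph{unused capacity} $I$ are therefore
\begin{equation}\label{LI}
L=\frac{\lambda+(\lambda-s\mu)F}{B^{-1}+F},\qquad
I=s\mu-\lambda+L=\frac{\lambda+(s\mu-\lambda)B^{-1}}{B^{-1}+F}.
\end{equation}
All servers are busy with probability $D=(1+F)/(B^{-1}+F)$. For infinite patience these are the formulas of \cite[Section 2]{jvl}.

As is customary, we let \eqref{BF} and \eqref{LI} define all quantities for real $s$ as well. Convexity in real $s$ implies convexity on the integers. Except when $\mu$ is being varied, we choose the time unit so that $\mu=1$ and write $L(s,\lambda)$.

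The two integrals in \eqref{BF} can be joined. Define
\begin{equation}\label{w}
w(x)=\begin{cases}e^{\lambda(1-e^{-x})}\,e^{-sx},&x<0,\\ \Psi(\lambda H(x))\,e^{-sx},&x\ge0,\end{cases}
\qquad
h(x)=\begin{cases}e^{-x},&x<0,\\ \Gb(x)\,\dfrac{\Psi'(\lambda H(x))}{\Psi(\lambda H(x))},&x\ge0.\end{cases}
\end{equation}
Then $w$ is locally absolutely continuous, $w'=(\lambda h-s)w$ almost everywhere, and $h$ does not depend on $s$.

\begin{lem}[One density for both parts]\label{rep}
Assume \eqref{condA} and \eqref{stab}. Then $h$ is nonincreasing on $\R$, with $h(0)\le1$ and $h(\infty)=p_\infty\Gb(\infty)$, and $w$ is integrable. If $X$ has density proportional to $w$, then
\begin{equation}\label{repeq}
\lambda\,\E h(X)=s,\qquad L=\lambda\,\E(1-h(X))^+,\qquad I=\lambda\,\E(h(X)-1)^+,\qquad D=\PP(X\ge0).
\end{equation}
\end{lem}

The proof is in Appendix \ref{app}. Note that $w$ decays doubly exponentially at $-\infty$ and at least exponentially at $+\infty$, locally uniformly in the parameters. The expectations used below are thus analytic in the stability region and may be differentiated under the integral sign.

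\section{Diminishing returns}\label{sec:dim1}

Our main result places no condition on the patience distribution.

\begin{thm}[Convexity of the loss rate]\label{main}
Under condition \eqref{condA}, the following hold throughout the stability region.
\begin{itemize}
\item[\rm(i)] $L$ is convex in $s$. It is strictly convex and strictly decreasing unless $p_\infty\Gb(\infty)=1$, in which case no customer is ever lost.
\item[\rm(ii)] For every integer $s\ge1$, $L$ is convex in $\mu$.
\item[\rm(iii)] $L$ is convex in $\lambda$.
\end{itemize}
\end{thm}

Theorem \ref{main} is proved in Section \ref{sec:p1}. Table \ref{tab} illustrates part (i) for two patience distributions with mean $1/2$. In the first, customers abandon twice as fast as they are served. In the second, patience is not exponential.

\begin{table}[h]\centering
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{exponential patience}&\multicolumn{2}{c}{deterministic patience}\\
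$s$&$L(s,4)$&$L(s,4)-L(s+1,4)$&$L(s,4)$&$L(s,4)-L(s+1,4)$\\ \hline
1&3.054&0.857&3.042&0.894\\
2&2.196&0.726&2.148&0.778\\
3&1.471&0.564&1.370&0.604\\
4&0.906&0.397&0.766&0.399\\
5&0.509&0.250&0.368&0.218\\
6&0.259&0.140&0.150&0.098
\end{tabular}
\caption{Loss rate and gain from one more server, for $\lambda=4$, $p_n\equiv1$ and mean patience $1/2$.}\label{tab}
\end{table}

Condition \eqref{condA} cannot be dropped. Take $\lambda=4$, infinite patience, $p_0=3^{-N}$, $p_1=\dots=p_N=1$, and $p_n=0$ for $n>N$. Then $F=3^{-N}\sum_{n=1}^{N+1}(4/s)^n$. As $N\to\infty$, this tends to $\infty$ for $s=1$ and to $0$ for $s=2,3$. By \eqref{LI}, the loss rates at $s=1,2,3$ tend to $3$, $32/13$ and $128/71$. For large $N$ the second server thus gains about $0.54$, while the third gains about $0.66$.

For exponential patience the mean queue length is proportional to the abandonment rate. So in the Erlang A model it is convex in $s$ for all parameter values. For other patience distributions there is an exact criterion.

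\begin{thm}[Convexity of the mean queue length]\label{queue}
Let $p_n\equiv1$, and let $G$ be a distribution on $(0,\infty)$ with a continuous positive density. The mean queue length is convex in $s>0$ for every $\lambda>0$ if and only if the hazard rate $G'/\Gb$ is nonincreasing.
\end{thm}

The role of the hazard rate in the fluid limit is known from Bassamboo and Randhawa \cite{br}, and the fluid limit gives the necessity. The new part is that the fluid criterion suffices for systems of any size. The proof is in Appendix \ref{app}.

\section{Dimensioning problems}\label{sec:dim2}

Let a server cost one unit per unit of time, and let a lost customer cost $\kappa>0$.

\medskip
\noindent{\bf Problem 1} For fixed $\lambda$, minimize $s+\kappa L(s,\lambda)$ over the integers $s$ satisfying \eqref{stab}.
\medskip

By Theorem \ref{main}(i), the smallest solution $s_{\rm opt}(\lambda)$ is the first such integer for which
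\begin{equation}\label{stop}
\kappa\,\big(L(s,\lambda)-L(s+1,\lambda)\big)\le1 .
\end{equation}
Now suppose that a given number of additional servers is to be divided over several stable stations, each with its own load, policy, patience distribution and cost $\kappa$. The total cost of losses is a sum of convex functions. It is therefore minimized by assigning the servers one by one, each to the station where it saves most \cite{fox}.

The next result shows that a server is worth more when the load is higher.

\begin{thm}[Monotone staffing]\label{mixed}
For $p_n\equiv1$ and every $G$, we have $\partial^2L/\partial s\,\partial\lambda\le0$. Consequently $s_{\rm opt}(\lambda)$ is nondecreasing in $\lambda$.
\end{thm}

We turn to retrials. Suppose that a lost customer tries again with probability $\alpha\in(0,1]$. Following Cohen \cite{coh} and \cite{jvl}, we model the retrials as an independent Poisson stream whose rate $\Omega$ solves
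\begin{equation}\label{cohen}
\Omega=\alpha\,L(s,\lambda+\Omega).
\end{equation}

\noindent{\bf Problem 2} For fixed $\lambda$, minimize $s+\kappa L(s,\lambda+\Omega)$ over the integers $s>\lambda$, with $\Omega$ given by \eqref{cohen}.

\begin{thm}[Convexity with retrials]\label{retrial}
Let $p_n\equiv1$ and $\Gb(\infty)<1$. For each $s>\lambda$, equation \eqref{cohen} has exactly one solution $\Omega(s)>0$ with $(s,\lambda+\Omega(s))$ in the stability region. The function $\Omega(s)$ is decreasing and convex.
\end{thm}

The cost in Problem 2 equals $s+\kappa\Omega(s)/\alpha$, so marginal analysis solves this problem too. Existence and uniqueness follow the pattern of \cite[Theorem 1]{jvl}, and the addition is convexity. Theorem \ref{retrial} concerns the model \eqref{cohen}; we make no claim about the Markov chain with a finite retrial rate. Theorems \ref{mixed} and \ref{retrial} are proved in Section \ref{sec:p2}.

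\section{Economies of scale}\label{sec:scale}

A function $f$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. Such a function is nonincreasing and convex, and it is log-convex unless it vanishes identically.

\begin{thm}[Complete monotonicity]\label{cm}
Let $p_n\equiv1$ and $s>\lambda\Gb(\infty)$. For every $G$,
\begin{equation}\label{cmeq}
t\mapsto\frac{L(ts,t\lambda)}{t\lambda}-\Big(1-\frac s\lambda\Big)^+
\end{equation}
is completely monotone. For $s>\lambda$, so is the Erlang C formula $t\mapsto C(ts,t\lambda)$.
\end{thm}

The case $\Gb\equiv0$ is the Erlang B formula. The first two derivatives in Theorem \ref{cm} thus give back the results of \cite{sw,har11} quoted in the introduction.

Instead of the utilization, one can keep the service level fixed. Here we take infinite patience and $p_n\equiv p\in[0,1]$. For $\tau\ge0$ and $i\in\{0,1\}$, consider the criterion
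\begin{equation}\label{K}
K(s,\lambda)=D(s,\lambda)\,\frac{e^{-(s-p\lambda)\tau}}{(s-p\lambda)^i},\qquad s>p\lambda .
\end{equation}
For $p=\tau=i=0$ this is the Erlang B formula. For $p=1$ we have the $M/M/s$ queue. Then $K$ is the probability of waiting longer than $\tau$ if $i=0$, and it is the mean waiting time if $i=1$ and $\tau=0$.

\medskip
\noindent{\bf Problem 3} For fixed $\lambda$ and $\varepsilon$, find the real number $s$ such that $K(s,\lambda)=\varepsilon$.

\begin{thm}[Concave staffing levels]\label{concave}
Let $\varepsilon\in(0,1)$ if $i=0$, and $\varepsilon>0$ if $i=1$. Problem $3$ has a unique solution $s_\varepsilon(\lambda)$, and $s_\varepsilon''(\lambda)<0$ for all $\lambda>0$.
\end{thm}

Each further unit of demand therefore requires fewer servers than the previous one. Cost minimization over real $s$ inherits this property, because
\[
\inf_s\{s+\kappa\lambda K(s,\lambda)\}=\inf_\varepsilon\{s_\varepsilon(\lambda)+\kappa\varepsilon\lambda\}
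\]
is an infimum of concave functions of $\lambda$. This covers the Erlang C model with linear staffing and waiting costs studied in \cite{bmr}.

The restriction to infinite patience matters here. For the Erlang A model with a target abandonment probability, the staffing level is not concave; see the note in Appendix \ref{app}. Theorems \ref{cm} and \ref{concave} are proved in Section \ref{sec:p3}.

\section{Proof of Theorem \ref{main}}\label{sec:p1}

All three parts rest on one lemma. Its two cases correspond to working with the unused capacity or with the loss rate. A subset of $\mathcal Y\subset\R$ is called an \emph{interval of $\mathcal Y$} if it contains every point of $\mathcal Y$ that lies between two of its points.

\begin{lem}[One side has the right sign]\label{cross}
Let $Y$ be a random variable with values in $\mathcal Y\subset\R$. Let $g$ and $Q$ be functions on $\mathcal Y$ such that $g$ is nondecreasing, $\{Q<0\}$ is an interval of $\mathcal Y$, and $Q(Y)$ and $g(Y)Q(Y)$ are integrable with mean zero. Then
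\[
\E\big[(g(Y)-z_0)^+Q(Y)\big]\ge0\qquad\text{for all }z_0\in\R .
\]
\end{lem}

\begin{proof}
Write $g=g(Y)$ and $Q=Q(Y)$, and put $k(z)=\E[Q;\,g>z]=-\E[Q;\,g\le z]$. We first show that
\begin{equation}\label{single}
k(z)>0\ \text{ and }\ z'>z\quad\Longrightarrow\quad k(z')\ge0 .
\end{equation}
Suppose that $k(z)>0>k(z')$. Then $Q$ takes a negative value on $\{g\le z\}$ and also on $\{g>z'\}$. The set $\{z<g\le z'\}$ lies between these two sets, so $Q<0$ on it. Hence $k(z)\le k(z')$, a contradiction.

Since $\E Q=\E[gQ]=0$, we have $\E[(g-z_0)^+Q]=\E[(z_0-g)^+Q]$. Fubini's theorem, applied to either side, gives
\begin{equation}\label{two}
\E[(g-z_0)^+Q]=\int_{z_0}^\infty k(z)\,dz=-\int_{-\infty}^{z_0}k(z)\,dz .
\end{equation}
If $k\le0$ on $(-\infty,z_0]$, the last expression is nonnegative. Otherwise $k\ge0$ on $(z_0,\infty)$ by \eqref{single}, and the middle expression is nonnegative.
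\end{proof}

\subsection{The number of servers}\label{sec:servers}

The density of $X$ depends on $s$ only through the factor $e^{-sx}$ and the normalization. For $\psi$ independent of $s$, therefore,
\[
\frac{\partial^2}{\partial s^2}\,\E\psi(X)=\E[\psi(X)Q(X)],\qquad Q(x)=(x-\E X)^2-\Var X .
\]
Clearly $\E Q(X)=0$, and $\{Q<0\}$ is an interval. By Lemma \ref{rep}, $g=1-h$ is nondecreasing and $\E g(X)=1-s/\lambda$ is affine in $s$. Thus $\E[g(X)Q(X)]=0$, and Lemma \ref{cross} shows that
\begin{equation}\label{allz}
s\mapsto\E(1-h(X)-z)^+\quad\text{is convex for every }z\in\R .
\end{equation}
The case $z=0$ is the convexity of $L$.

Let $p_\infty\Gb(\infty)<1$. Then $h(\infty)<1$, so $L>0$. Moreover $L\le\lambda\PP(X\ge0)\to0$ as $s\to\infty$, because $\int_0^\infty w\le1/(s-\lambda)$ for $s>\lambda$, while $\int_{-\infty}^0w$ increases with $s$. A positive convex function that tends to zero has a negative derivative and is not affine. Being analytic, $L$ is then not affine on any interval, so it is strictly convex. This proves (i).

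\subsection{The service rate and the arrival rate}

As a function of $\mu$ or of $\lambda$, one of the two parts in \eqref{BF} is a Laplace transform and the other is a power series. The two cases can be treated together.

\begin{prop}\label{mix}
Let $\beta>0$. Let $u:[0,\infty)\to[0,\beta]$ be nonincreasing, and let $1/\beta\ge r_0\ge r_1\ge\dots\ge0$. Put $\omega(x)=\exp\int_0^xu$, $c_j=r_0\cdots r_j$, and
\[
M(\nu)=\int_0^\infty\omega(x)e^{-\nu x}\,dx,\qquad S(\nu)=\sum_{j=0}^\infty c_j\nu^j .
\]
On any open interval of positive $\nu$ where $M$ and $S$ are finite, the function
\begin{equation}\label{ratio}
\frac{1+(\beta-\nu)M(\nu)}{M(\nu)+S(\nu)}
\end{equation}
is convex.
\end{prop}

\begin{proof}
We may assume that all $r_j$ are positive. The general case follows, on each compact subinterval, by replacing $r_j$ with $\max(r_j,\eta)$ and letting $\eta\downarrow0$.

Put $Z=M+S$ and $\mathcal Y=\{\dots,-2,-1\}\cup[0,\infty)$. Let $Y$ have density $\omega(x)e^{-\nu x}/Z$ on $[0,\infty)$ and mass $c_j\nu^j/Z$ at $-j-1$. Define
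\[
g(x)=\beta-u(x)\ge0\quad(x\ge0),\qquad g(-j-1)=\beta-1/r_j\le0\quad(j\ge0).
\]
This function is nondecreasing on $\mathcal Y$ and does not depend on $\nu$. Integration by parts and a shift of the index give
\[
\int_0^\infty u(x)\omega(x)e^{-\nu x}\,dx=\nu M-1,\qquad\sum_{j=0}^\infty\frac{c_j}{r_j}\,\nu^j=1+\nu S .
\]
Hence $\E g(Y)=\beta-\nu$, and $\E g(Y)^+$ equals \eqref{ratio}.

Let $T(x)=x$ for $x\ge0$ and $T(-j-1)=-j/\nu$, so that $T$ is nondecreasing on $\mathcal Y$. Differentiating the weights $\omega(x)e^{-\nu x}$ and $c_j\nu^j$ once in $\nu$ multiplies them by $-T$. Differentiating twice multiplies them by $x^2$ and $j(j-1)/\nu^2$, respectively. Both factors equal $\chi(T)$ for the convex function
\[
\chi(t)=\begin{cases}t(t+1/\nu),&t\le-1/\nu,\\0,&-1/\nu\le t\le0,\\t^2,&t\ge0.\end{cases}
\]
By the quotient rule, for $\psi$ independent of $\nu$,
\[
\frac{d^2}{d\nu^2}\,\E\psi(Y)=\E[\psi(Y)Q(Y)],\qquad
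Q=\chi(T)+2\frac{Z'}Z\,T+2\Big(\frac{Z'}Z\Big)^2-\frac{Z''}Z .
\]
Since $Q$ is a convex function of $T$, the set $\{Q<0\}$ is an interval of $\mathcal Y$. The choices $\psi=1$ and $\psi=g$ show that $\E Q(Y)=\E[g(Y)Q(Y)]=0$. Lemma \ref{cross} with $z_0=0$ completes the proof.
\end{proof}

For (ii), take $\nu=s\mu$, $\beta=\lambda$, $\omega(x)=\Psi(\lambda H(x))$ and $r_j=(1-j/s)^+/\lambda$. Then $u=\lambda h$ on $[0,\infty)$, which does not involve $\mu$ and satisfies the hypothesis by Lemma \ref{rep}. We have $1+F=\nu M$ and
\[
B^{-1}-1=\sum_{j=1}^s s(s-1)\cdots(s-j+1)\Big(\frac\mu\lambda\Big)^j=\nu S .
\]
By \eqref{LI}, the function \eqref{ratio} is $L$. This proves (ii).

For (iii), let $\mu=1$. Then $F=\sum_{n\ge1}q_nm_n\lambda^n$, where
\[
m_n=\frac s{n!}\int_0^\infty H(x)^ne^{-sx}\,dx,\qquad m_{n+1}=\frac1{n!}\int_0^\infty\Gb(x)H(x)^ne^{-sx}\,dx,
\]
the second formula following by partial integration. If $H\equiv0$, put $r_j=0$. Otherwise $s\,m_{n+1}/m_n$ is the mean of $\Gb$ under the density proportional to $H(x)^ne^{-sx}$. This mean is at most one. It is nonincreasing in $n$, because $\Gb$ is nonincreasing and $H$ is nondecreasing. By \eqref{condA}, the numbers $r_j=p_jm_{j+1}/m_j$ thus satisfy $1/s\ge r_0\ge r_1\ge\cdots$.

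Now take $\nu=\lambda$, $\beta=s$ and $\omega(x)=(1+x)^s$, so that $u(x)=s/(1+x)$. Then $B^{-1}=\lambda M$ and $F=\lambda S$. By \eqref{LI}, the function \eqref{ratio} is $I$. Hence $I$, and with it $L=\lambda-s+I$, is convex in $\lambda$. This proves (iii).\qed

\section{Proof of results on dimensioning}\label{sec:p2}

Let $p_n\equiv1$, and extend $H$ to $\R$ by $H(x)=1-e^{-x}$ for $x<0$. Then
\begin{equation}\label{wH}
w(x)=e^{\lambda H(x)-sx},\qquad x\in\R .
\end{equation}
The function $H$ is concave and nondecreasing, and $h=H'$ depends on neither $s$ nor $\lambda$.

\subsection{Proof of Theorem \ref{mixed}}

For $\psi$ independent of the parameters, $\partial_s\E\psi(X)=-\Cov(\psi(X),X)$. Multiplying by $\lambda$ and differentiating in $\lambda$ gives
\[
-\frac{\partial^2}{\partial s\,\partial\lambda}\big(\lambda\,\E\psi(X)\big)=\E[\psi(X)Q(X)],\qquad
Q(x)=a(x)b(x)-\lambda\Cov(X,H(X)),
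\]
with the nondecreasing functions $a(x)=x-\E X$ and $b(x)=1+\lambda(H(x)-\E H(X))$.

The covariance is positive, so $Q(x)\ge0$ forces $a(x)$ and $b(x)$ to be both positive or both negative. In the first case $Q\ge0$ on $[x,\infty)$, and in the second $Q\ge0$ on $(-\infty,x]$. Hence $\{Q<0\}$ is an interval.

For $\psi=1$ and for $\psi=g=1-h$, the quantity $\lambda\E\psi(X)$ equals $\lambda$ and $\lambda-s$, respectively. Both have mixed derivative zero. Lemma \ref{cross} therefore applies, and $\psi=g^+$ gives $\partial^2L/\partial s\,\partial\lambda\le0$.

It follows that the left-hand side of \eqref{stop} is nondecreasing in $\lambda$. An integer that satisfies \eqref{stab} and \eqref{stop} at some load thus does so at every smaller load. Hence $s_{\rm opt}$ is nondecreasing.\qed

\subsection{Proof of Theorem \ref{retrial}}

We first show that $I(s,\Lambda)\to0$ as $\Lambda\uparrow s/\Gb(\infty)\in(0,\infty]$. If $\Gb(\infty)>0$, this follows from \eqref{LI} and $1+F\ge s/(s-\Lambda\Gb(\infty))$. If $\Gb(\infty)=0$, then \eqref{LI} gives $I\le s-\Lambda(1-B)$. This tends to zero, since \eqref{BF} gives $B^{-1}=1+s/\Lambda+O(\Lambda^{-2})$ as $\Lambda\to\infty$.

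As $I$ is also positive and convex in $\Lambda$, its derivative is negative. With subscripts for partial derivatives, this says that $L_\lambda<1$.

The function $\Omega\mapsto\Omega-\alpha L(s,\lambda+\Omega)$ therefore has a positive derivative. It is negative at $\Omega=0$. It is at least $s-\lambda-I(s,\lambda+\Omega)$, and so it is positive near the end of the stability region. Hence it has a unique zero $\Omega(s)$, which is smooth in $s$. Differentiating \eqref{cohen} twice, we find
\[
(1-\alpha L_\lambda)\,\Omega'=\alpha L_s,\qquad
(1-\alpha L_\lambda)\,\Omega''=\alpha\big(L_{ss}+2L_{s\lambda}\Omega'+L_{\lambda\lambda}(\Omega')^2\big).
\]
We have $L_s<0$ by Section \ref{sec:servers}, so $\Omega'<0$. The three terms on the right of the second equation are then nonnegative by Theorems \ref{main}(i), \ref{mixed} and \ref{main}(iii).\qed

\section{Proof of results on economies of scale}\label{sec:p3}

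\subsection{Proof of Theorem \ref{cm}}

We use two standard facts \cite[Section XIII.4]{fel}. Products of completely monotone functions are completely monotone. If $f$ is positive and $f'$ is completely monotone, then $1/f$ is completely monotone.

Let $V(x)=sx-\lambda H(x)+\text{const}$, with the constant chosen so that $\min V=0$. The function $V$ is convex and tends to infinity in both directions. By \eqref{wH}, at the parameters $(ts,t\lambda)$ the variable $X$ has density $e^{-tV}/Z(t)$, where $Z(t)=\int_\R e^{-tV}$.

Let $m(v)$ be the length of the interval $\{V\le v\}$. By convexity of $V$, the function $m$ is continuous, nondecreasing and concave on $[0,\infty)$. So $m'(v)=m'(\infty)+\Pi((v,\infty))$ almost everywhere, for some positive measure $\Pi$ on $(0,\infty)$. Therefore
\[
tZ(t)=m(0)t+t\int_0^\infty m'(v)e^{-tv}\,dv=m(0)t+m'(\infty)+\int_{(0,\infty)}(1-e^{-tv})\,\Pi(dv).
\]
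The derivative of the right-hand side is completely monotone. Hence so is $1/(tZ(t))$.

By \eqref{repeq}, the function \eqref{cmeq} equals $A(t)/(tZ(t))$, where
\[
A(t)=t\int_0^\infty G(x)e^{-tV(x)}\,dx\quad(s>\lambda),\qquad
A(t)=t\int_{-\infty}^0(e^{-x}-1)e^{-tV(x)}\,dx\quad(s\le\lambda).
\]
In both cases the factor in front of $e^{-tV}$ is $d=|1-h|$. On the half-line of integration, $d$ is nondecreasing in $|x|$, and $V$ is strictly increasing in $|x|$ with $|V'|=|s-\lambda|+\lambda d$. The substitution $v=V(x)$ gives
\[
A(t)=t\int_{V(0)}^\infty\zeta(v)e^{-tv}\,dv,\qquad\zeta(V(x))=\frac{d(x)}{|s-\lambda|+\lambda d(x)} .
\]
The function $\zeta$ is nonnegative, bounded and nondecreasing. Extend it by zero to $v<V(0)$. Then $A(t)=\int_{[0,\infty)}e^{-tv}\,d\zeta(v)$, which is completely monotone. This proves the first assertion.

For $\Gb\equiv1$ and $s>\lambda$, we have $V'=s-\lambda$ on $(0,\infty)$. Hence
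\[
C(ts,t\lambda)=\PP(X\ge0)=\frac{e^{-tV(0)}}{s-\lambda}\cdot\frac1{tZ(t)},
\]
which is again a product of completely monotone functions.\qed

\subsection{Proof of Theorem \ref{concave}}

Put $\delta=s-p\lambda$ and $j=i+1$. Let $k(y)=e^y-1-py$ for $y\ge0$, and $k(y)=0$ for $y<0$. Then $w(-y)=e^{\delta y-\lambda k(y)}$, and Lemma \ref{rep} gives
\begin{equation}\label{R}
R(\delta,\lambda):=\frac1K=\delta^j\int_\R e^{\delta(y+\tau)-\lambda k(y)}\,dy
=\delta^ie^{\delta\tau}\Big(1+\delta\int_0^\infty e^{\delta y-\lambda k(y)}\,dy\Big).
\end{equation}
The last form shows that $R_\delta>0>R_\lambda$. It also shows that, as $\delta$ runs through $(0,\infty)$, $R$ increases to infinity from $1$ if $i=0$ and from $0$ if $i=1$. So $R=1/\varepsilon$ has a unique solution $\delta(\lambda)$, which is smooth with $\delta'>0$. Since $s_\varepsilon=\delta+p\lambda$, we have to prove that $\delta''<0$.

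\medskip
\noindent{\it Reduction to a variance inequality.}
Fix $\lambda$, and write $\delta=\delta(\lambda)$, $c=\delta'(\lambda)$ and $r=\delta/c$. Let $\phi(t)=\log R(\delta+ct,\lambda+t)$. Differentiating $\log R$ along the level curve gives
\[
\phi'(0)=0,\qquad\phi''(0)+\delta''(\lambda)\,R_\delta/R=0 .
\]
Let $Y=-X$ and $U(y)=k(y)-c(y+\tau)$. From the first form in \eqref{R},
\[
\phi'(0)=\frac jr-\E U(Y),\qquad\phi''(0)=\Var U(Y)-\frac j{r^2}.
\]
Thus $U(Y)$ has the same mean as the gamma density $f_0(v)=r^jv^{j-1}e^{-rv}$, $v>0$, where $j\in\{1,2\}$. It remains to show that $U(Y)$ has the larger variance.

\medskip
\noindent{\it The density of $U(Y)$.}
The function $U$ is convex and not constant on any interval, so $U(Y)$ has a density $f$. We have $U(-\tau)=0$, and $U$ is positive exactly on $(-\infty,-\tau)$ and on some half-line $(y_0,\infty)$ with $y_0\ge0$. With $\eta=r-\lambda$, the density of $Y$ is proportional to $e^{-rU(y)+\eta k(y)}$. Adding the contributions of the two half-lines, we obtain for $v>0$
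\begin{equation}\label{f}
f(v)=\text{const}\cdot e^{-rv}\Big(\frac1c+\rho(v)\Big),\qquad
\rho(U(y))=\frac{e^{\eta k(y)}}{k'(y)-c}\quad(y>y_0).
\end{equation}

We claim that $\rho$ is strictly convex. For $y>y_0$ put $z=k'(y)-c>0$, and let $a=c+p$. Then $dv/dy=z$, $dk/dy=z+c$ and $dz/dy=z+a$. Hence
\begin{align*}
\rho'(v)&=e^{\eta k}\Big(\frac{\eta(z+c)}{z^2}-\frac{z+a}{z^3}\Big),\\
\rho''(v)&=\frac{e^{\eta k}}{z^5}\Big((z+c)^2(\eta z)^2-(z+a)(2z+3c)\,\eta z+(z+a)(2z+3a)\Big).
\end{align*}
As a quadratic in $\eta z$, the last bracket has discriminant
\[
-(z+a)\big(4z^3+(8a+4c)z^2+c(12a-c)z+3ac^2\big).
\]
This is negative because $a\ge c>0$, and the claim follows.

\medskip
\noindent{\it Comparison with the gamma density.}
By \eqref{f}, on $(0,\infty)$ the difference $f-f_0$ has the sign of $1/c+\rho(v)-\text{const}\cdot v^{j-1}$. This function is strictly convex for $j\in\{1,2\}$. On $(-\infty,0)$ we have $f\ge0=f_0$. Since $f$ and $f_0$ are different probability densities, $\{f<f_0\}$ is a nonempty interval $(v_1,v_2)$.

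If $v_2=\infty$, then $\int(v-v_1)(f-f_0)\,dv<0$, which contradicts the equality of the means. So $v_2<\infty$, and
\[
\Var U(Y)-\frac j{r^2}=\int_\R(v-v_1)(v-v_2)\big(f(v)-f_0(v)\big)\,dv>0 .
\]
Hence $\phi''(0)>0$ and $\delta''(\lambda)<0$.\qed

\appendix
\section{Remaining proofs}\label{app}

\noindent{\bf Proof of Lemma \ref{rep}.}
Since $q_{n+1}=p_nq_n$, we have $\Psi'(y)/\Psi(y)=\E p_N$, where $\PP(N=n)$ is proportional to $q_ny^n/n!$. This ratio lies in $[0,1]$. Its derivative for $y>0$ is $\Cov(p_N,N)/y$, which is nonpositive by \eqref{condA}.

As $y\to\infty$, either $N\to\infty$ in probability, or $N$ concentrates at the first $n$ with $p_n=0$. In both cases the ratio tends to $p_\infty$. So on $[0,\infty)$ the function $h$ is a product of two nonincreasing functions with values in $[0,1]$. Its limit is $p_\infty\Gb(\infty)$, because $H(x)\to\infty$ whenever $\Gb(\infty)>0$. On $(-\infty,0)$ the function $h$ decreases from $\infty$ to $1$. Integrability of $w$ now follows from $w'=(\lambda h-s)w$ and \eqref{stab}.

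Integrate the first formula in \eqref{BF} by parts and substitute $1+t=e^{-x}$. Together with the second formula, this gives
\[
B^{-1}-1=s\int_{-\infty}^0w,\qquad1+F=s\int_0^\infty w,\qquad B^{-1}+F=s\int_\R w .
\]
Hence $D=\PP(X\ge0)$. From $\int_\R w'=0$ we get $\lambda\E h(X)=s$. From $\int_0^\infty w'=-1$ we get
\[
s\int_0^\infty\lambda(1-h)\,w=s+(\lambda-s)(1+F)=\lambda+(\lambda-s)F .
\]
Dividing by $B^{-1}+F$ and using \eqref{LI} gives the formula for $L$. The formula for $I$ follows from $I=s-\lambda+L$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{queue}.}
By \eqref{pi}, the mean queue length is $\sum_nn\pi_{s+n}=\lambda\,\E H(X^+)$, and this expression extends it to real $s$. For $z\in(0,1)$, let $\varphi(z)$ be the reciprocal of the hazard rate at $G^{-1}(z)$. Then $H(x)=\int_0^{G(x)}\varphi(z)\,dz$ for $x\ge0$, and $G(X^+)=(1-h(X))^+$.

If the hazard rate is nonincreasing, then $\varphi$ is nondecreasing, and
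\[
H(X^+)=\varphi(0+)\,(1-h(X))^++\int_{(0,1)}(1-h(X)-z)^+\,d\varphi(z).
\]
Taking expectations and using \eqref{allz} gives convexity in $s$.

Conversely, assume convexity for every $\lambda$, and put $s=y\lambda$ with $y\in(0,1)$. The density of $X$ is proportional to $e^{\lambda(H(x)-yx)}$. The function $H(x)-yx$ is strictly concave, with its maximum at $x_y=G^{-1}(1-y)$. By Laplace's method,
\[
\lim_{\lambda\to\infty}\E H(X^+)=H(x_y)=\int_0^{1-y}\varphi(z)\,dz .
\]
The limit is convex in $y$, so the continuous function $\varphi$ is nondecreasing.\qed

\medskip
\noindent{\bf Note.}
Theorem \ref{concave} does not extend to the Erlang A model. Let the abandonment rate be $\theta>0$, and let $s_\varepsilon(\lambda)$ solve $L(s,\lambda)=\varepsilon\lambda$ for some $\varepsilon\in(0,1)$. Then $s_\varepsilon(\lambda)-(1-\varepsilon)\lambda=I>0$.

Fix $\eta>0$ and put $s=(1-\varepsilon)\lambda+\eta$. Then $F=\sum_{n\ge1}\prod_{j=1}^n\lambda/(s+j\theta)$ grows exponentially in $\lambda$, as the term $n=\lfloor\varepsilon\lambda/(3\theta)\rfloor$ shows. By \eqref{LI}, $I\le\lambda/F\to0$. So for large $\lambda$ we have $L=\varepsilon\lambda-\eta+I<\varepsilon\lambda$, and hence $s_\varepsilon(\lambda)<s$.

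Thus $s_\varepsilon(\lambda)-(1-\varepsilon)\lambda$ is positive on $(0,\infty)$ and tends to zero, which is impossible for a concave function.

\end{document}
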